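\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\m}{\mathfrak M}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Kodaira dimension of moduli spaces on elliptic surfaces]{The Kodaira dimension of moduli spaces of sheaves on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kodaira dimension and the Iitaka fibration are determined for moduli spaces of sheaves on smooth Weierstrass surfaces with $p_g\geq 2$ and a singular fiber, when the rank and the fiber degree are not coprime. The sheaves are required to be stable on the generic fiber, and may have any rank and Chern classes. A Fourier-Mukai transform reduces the problem to relative Jacobians of curves on a surface. For these, holomorphic two-forms produce pluricanonical forms directly on a smooth model.
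\end{abstract}
\maketitle

\section{Introduction}

\subsection{The birational type of the moduli spaces}

We study the birational geometry of moduli spaces of sheaves on complex elliptic surfaces. By the Kodaira dimension of an irreducible scheme we mean that of a smooth projective model of its reduction.

For a polarized surface $(X,H)$, write $\m_H(r,c_1,c_2)$ for the moduli space of Gieseker stable sheaves with the indicated rank and Chern classes. The determinant is not fixed. These spaces tend to reflect the position of $X$ in the classification of surfaces. They are holomorphic symplectic when $X$ is a $K3$ surface. On many surfaces of general type, the loci of fixed determinant are of general type for large $c_2$, see \cite{Li} and \cite[Chapter 11]{HL}.

When $X$ has Kodaira dimension $1$, with elliptic fiber class $f$, the geometry is governed by the integer
$$m=\gcd(r,\,c_1\cdot f).$$
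If $m=1$ and $H$ is suitable, the moduli space is birational to the product of an abelian variety and a Hilbert scheme of points on an elliptic surface \cite{F}, \cite{Br}. Its Kodaira dimension can be read off from this. If $m\geq 2$, spectral curves exhibit the main component as a family of Jacobians \cite{FMW}, \cite{Yo}. The base of this family is typically a projective space, and the moduli space may be singular, so the description does not answer

\begin{question}
What is the Kodaira dimension of the moduli space when $m\geq 2$?
\end{question}

Yamada \cite{Ya} gave the answer for $r=2$ and $c_1=0$ on certain surfaces with $\chi(\OO_X)=1$ and two multiple fibers, by proving that the singularities are canonical. We answer the question in all ranks for the surfaces described below. The method does not examine the singularities, and so it does not need $c_2$ to be large.

\subsection{Results}

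Let $\pi:X\to C$ be a smooth projective elliptic surface with a section $\sigma$ and with integral fibers. Assume that
$$\chi:=\chi(\OO_X)>0,\qquad p_g\geq 2.$$
Then $q(X)=g(C)$, and $K_X$ is the pullback of a line bundle on $C$ of degree
$$\delta=2g(C)-2+\chi>0.$$
We set $\Delta=2rc_2-(r-1)c_1^2$.

Call a torsion-free sheaf $E$ {\it $f$-stable} if its restriction to the generic fiber is stable over the function field of $C$. For $H$ suitable, that is, close enough to $f$ in terms of the Chern classes, all $f$-stable sheaves are $H$-stable \cite[Section 5.3]{HL}. The Fourier-Mukai transform of an $f$-stable sheaf is supported on an effective divisor $\Gamma\subset X$ with $\Gamma\cdot f=m$, its {\it spectral curve}.

\begin{theorem}\label{main}
Assume $m\geq 2$. Let $M$ be an irreducible component of $\m_H(r,c_1,c_2)$ which contains an $f$-stable sheaf, and let $B$ be the variety of spectral curves of its general members.
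\begin{itemize}
\item[(i)] If the general spectral curve is singular, then $M$ is uniruled.
\item[(ii)] If the general spectral curve $\Gamma$ is smooth, then $M\dashrightarrow B$ is the Iitaka fibration, so that $\kappa(M)=\dim B$. If moreover $H^1(\OO_X(\Gamma))=0$, then
\begin{equation}\label{formula}
\kappa(M)=p_g+\frac{\Delta-r^2\chi-m\delta}{2}.
\end{equation}
\end{itemize}
\end{theorem}

For the very general Weierstrass surface over $\mathbb P^1$, the formula holds in the whole range in which $f$-stable sheaves exist.

\begin{corollary}\label{cor}
Assume that $C=\mathbb P^1$, $\chi\geq 3$ and $\Pic X=\mathbb Z\sigma+\mathbb Zf$. Let $m\geq 2$ and let $H$ be suitable. The $f$-stable locus in $\m_H(r,c_1,c_2)$ is nonempty if and only if
$$\Delta\geq (r^2+m^2)\chi.$$
In this case it is irreducible, and its Kodaira dimension is given by \eqref{formula}.
\end{corollary}

For large $c_2$, no condition on the Picard group, the polarization or the component is needed.

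\begin{theorem}\label{large}
Fix $H$, $r$ and $c_1$, with $m\geq 2$. For $c_2\gg 0$, the Kodaira dimension of the irreducible space $\m_H(r,c_1,c_2)$ is given by \eqref{formula}.
\end{theorem}

These statements rest on a theorem about curves on an arbitrary surface.

\begin{theorem}\label{jac}
Let $Y$ be a smooth projective surface with $p_g\geq 2$ and canonical map $\varphi$. Let $B$ be an irreducible locally closed subvariety of the Hilbert scheme of $Y$ parametrizing smooth connected curves, and let $\mathcal C\to B$ be the universal curve. Assume that for the general member $\Gamma$,
\begin{itemize}
\item[(a)] $\varphi$ restricts to a nonconstant rational map on $\Gamma$,
\item[(b)] the inclusion has no nonconstant deformation $\nu_t:\Gamma\to Y$ with $\varphi\circ\nu_t$ independent of $t$.
\end{itemize}
Then $\kappa(\Pic^e(\mathcal C/B))=\dim B$ for every integer $e$.
\end{theorem}

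The family need not be complete, and the curves need not be ample. If $\varphi$ is generically finite and $\dim B>0$, both assumptions are automatic. Theorem \ref{jac} may be compared with the result of \cite{FV}, \cite{BFV} that the universal Jacobian over $\mathcal M_g$ has Kodaira dimension $3g-3$ for $g\geq 12$.

The proof runs as follows. A two-form on $Y$ embeds the tangent bundle of $B$ in the Hodge bundle, as in the theory of integrable systems \cite{DM}. On a $K3$ surface the embedding is an isomorphism for complete families, but here it has a cokernel. We show that the determinant of the cokernel is a lower bound for the canonical class of the relative Jacobian. The cokernels are nef, and the sum of their determinants over several two-forms turns out to be big.

Our results on sheaves do not cover surfaces with reducible or multiple fibers, nor components without $f$-stable sheaves. Among smooth Weierstrass surfaces of Kodaira dimension $1$ with a singular fiber, they leave out only those with $p_g=q=1$.

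Section 2 derives Theorems \ref{main} and \ref{large} and Corollary \ref{cor} from Theorem \ref{jac}. Section 3 proves Theorem \ref{jac} and is independent of Section 2.

\section{Sheaves on elliptic surfaces}

\subsection{Spectral curves via Fourier-Mukai}

Let $a>0$ and $b$ be coprime integers. The relative moduli space of stable sheaves of rank $a$ and degree $b$ on the fibers of $\pi$ is isomorphic to $X$ over $C$. By \cite{Br} and \cite[Section 4]{BM}, the universal sheaf defines an equivalence, linear over $C$,
$$\Psi_{a,b}:\mathbf D(X)\to\mathbf D(X),\qquad \Psi_{a,b}(\OO_y)=P_y,$$
where $P_y$ is the stable sheaf corresponding to $y$. Write $\Psi$ for the equivalence with $(a,b)=(r/m,\,c_1\cdot f/m)$, and set $\widehat E=\Psi^{-1}(E)$. We will use repeatedly that $K_X$ is trivial near any finite set of fibers.

\begin{lemma}\label{spectral}
Let $E$ be torsion-free, with invariants $(r,c_1,c_2)$, and semistable on the general fiber. Then $\widehat E$ is a pure one-dimensional sheaf whose Fitting support $\Gamma$ satisfies
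\begin{equation}\label{num}
\Gamma\cdot f=m,\qquad \Gamma^2=\Delta-r^2\chi.
\end{equation}
The sheaf $E$ is $f$-stable if and only if the horizontal part of $\Gamma$ is integral. This is an open condition.
\end{lemma}

\begin{proof}
We have $\Ext^i(\widehat E,\OO_y)=\Ext^i(E,P_y)$. These groups vanish for $i\neq 0,1$, because $\Ext^2(E,P_y)$ is dual to $\Hom(P_y,E)=0$. They all vanish for general $y$. Hence $\widehat E$ is locally a generically exact complex of vector bundles in degrees $-1$ and $0$, and so it is a pure one-dimensional sheaf.

On the generic fiber, $\Psi$ identifies torsion sheaves with semistable bundles of slope $b/a$, and multiplies the degree of a torsion sheaf by $a$ to give the rank. Thus $\Gamma\cdot f=m$. Stable bundles correspond to simple torsion sheaves, which gives the criterion for $f$-stability. The second equality in \eqref{num} expresses $\chi(\widehat E,\widehat E)=\chi(E,E)$.

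Finally, semistability on the general fiber is open. In a family of divisors, the existence of an effective decomposition $\Gamma=\Gamma_1+\Gamma_2$ with both $\Gamma_i\cdot f>0$ is a closed condition.
\end{proof}

Let $M$ be as in Theorem \ref{main}. A general $E\in M$ lies on no other component, and stability is open. Therefore every small deformation of $\widehat E$ is the transform of a sheaf in $M$.

\subsection{The general sheaf in a component}

We now describe $\widehat E$ when the spectral curve contains fibers.

\begin{proposition}\label{form}
For general $E\in M$ there is an exact sequence
\begin{equation}\label{standard}
0\to L\to\widehat E\to P_1\oplus\dots\oplus P_s\to 0,\qquad s\geq 0.
\end{equation}
Here $L$ is a line bundle on the horizontal part $\Gamma_h$ of $\Gamma$, and the $P_i$ are stable bundles on distinct smooth fibers transverse to $\Gamma_h$.
\end{proposition}

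\begin{proposition}\label{vertical}
If $s>0$, then $M$ is uniruled. In all cases, the sum $\ell$ of the ranks of the $P_i$ satisfies
\begin{equation}\label{bound}
\ell\,(m-1)\leq h^1(\OO_{\Gamma_h}(\Gamma_h))-p_g.
\end{equation}
In particular $\ell\leq m\delta$, and $\ell=0$ if $H^1(\OO_X(\Gamma_h))=0$.
\end{proposition}

\noindent{\it Proof of Proposition \ref{form}.}
If $\Ext^2(A,A')=0$, then an extension of $A$ by $A'$ lifts locally to any deformation of the pair $(A,A')$. Indeed, the relative $\Ext^1$ then commutes with base change.

We first claim that a pure one-dimensional sheaf $T$ supported on fibers belongs to an irreducible family whose general member is a sum of stable bundles on distinct general fibers. Suppose that $T$ is semistable of slope $b'/a'$, in lowest terms. Each of its stable factors is one of the sheaves $\Psi_{a',b'}(\OO_y)$. Otherwise, by stability, Serre duality and Riemann-Roch, that factor would be orthogonal to all of them, and hence zero. Thus $T$ is the transform of a sheaf of finite length. Such a sheaf deforms to the structure sheaf of distinct general points \cite{EL}, and the claim follows in this case. In general, let $T'\subset T$ be the first step of the Harder-Narasimhan filtration. Then
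$$\Ext^2(T/T',T')=\Hom(T',T/T')^\vee=0,$$
and we conclude by induction on the length of the filtration.

Now take $E\in M$ very general. Let $L\subset\widehat E$ be the largest subsheaf supported on $\Gamma_h$. It is torsion-free of rank $1$ on this integral curve, so it deforms to a line bundle \cite{AIK}. The quotient $T=\widehat E/L$ is zero or pure, and is supported on fibers. Hence
$$\Ext^2(T,L)=\Hom(L,T)^\vee=0.$$
It follows that $\widehat E$ deforms to sheaves of the form \eqref{standard}. These make up countably many algebraic families. Since $E$ is very general, one of the families is dense in $M$. \qed

\medskip

\noindent{\it Proof of Proposition \ref{vertical}.}
Let $a_i$ be the rank of $P_i$. The groups $\Hom(P_i,L)$ and $\Ext^2(P_i,L)$ vanish, so
$$\dim\Ext^1(P_i,L)=a_im\geq 2.$$
An isomorphism between two extensions \eqref{standard} preserves $L$, and it acts by scalars on $L$ and on each $P_i$. No component of the extension class is zero, because $\widehat E$ is simple. Thus an open subset of $\prod_i\mathbb P\Ext^1(P_i,L)$ maps injectively to $M$, with $E$ in the image. This proves the first assertion.

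Each $P_i$ depends on $2$ parameters. The pair $(\Gamma_h,L)$ depends on at most
$$h^0(\OO_{\Gamma_h}(\Gamma_h))+p_a(\Gamma_h)=\Gamma_h^2+1+h^1(\OO_{\Gamma_h}(\Gamma_h))$$
parameters. On the other hand, deformation theory gives $\dim M\geq 1-\chi(E,E)+p_g$, see \cite[Section 4.5]{HL}. Therefore
$$\Gamma^2+1+p_g\leq \Gamma_h^2+1+h^1(\OO_{\Gamma_h}(\Gamma_h))+\sum_{i=1}^s(a_im+1).$$
As $\Gamma^2=\Gamma_h^2+2\ell m$ and $s\leq\ell$, we obtain \eqref{bound}.

By duality, $h^1(\OO_{\Gamma_h}(\Gamma_h))=h^0(K_X|_{\Gamma_h})\leq m\delta+1$. If $H^1(\OO_X(\Gamma_h))=0$, then $H^1(\OO_{\Gamma_h}(\Gamma_h))$ injects into $H^2(\OO_X)$. The last two assertions follow. \qed

\subsection{The Iitaka fibration}\

\medskip

\noindent{\it Proof of Theorem \ref{main}.}
If $s>0$, then $\Gamma$ is singular and $M$ is uniruled. Assume $s=0$, so that $\widehat E$ is a line bundle on the integral curve $\Gamma$. If $\Gamma$ is singular, then $\Pic^0(\Gamma)$ contains $\mathbb G_a$ or $\mathbb G_m$. The orbit of $\widehat E$ gives a rational curve through $E$. This proves (i).

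If $\Gamma$ is smooth, then $B$ is dense in a component of the Hilbert scheme of $X$, and $M$ is birational to $\Pic^e(\mathcal C/B)$ for some $e$. We check the assumptions of Theorem \ref{jac}. The canonical map of $X$ is $\pi$ followed by a nonconstant map from $C$, which gives (a).

A deformation as in (b) leaves $\pi\circ\nu_t$ fixed. It thus provides uncountably many sections of $X\times_C\Gamma\to\Gamma$. By the Lang-N\'eron theorem, the generic fiber of this fibration is a constant elliptic curve. Hence $\pi$ is isotrivial, and its singular fibers are cuspidal, with monodromy of order $6$. Every local intersection number of $\Gamma$ with such a fiber must then be divisible by $6$. A smooth curve through a cusp has local intersection number $2$ or $3$, so $\Gamma$ avoids the critical points of $\pi$. The first order deformations of $\Gamma\to X$ over $C$ are therefore the sections of the line bundle $T_{X/C}|_\Gamma$. Its degree is $-m\chi<0$, a contradiction. This gives (b).

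Theorem \ref{jac} now shows that $\kappa(M)=\dim B$. Since the general fiber of $M\dashrightarrow B$ is birational to an abelian variety, this map is the Iitaka fibration.

Finally, $H^2(\OO_X(\Gamma))=0$ because $(K_X-\Gamma)\cdot f<0$. If $H^1(\OO_X(\Gamma))$ vanishes as well, then near $\Gamma$ the Hilbert scheme is a projective bundle over $\Pic X$. Thus
$$\dim B=\chi(\OO_X(\Gamma))-1+q=p_g+\frac{\Gamma^2-m\delta}{2},$$
and \eqref{formula} follows from \eqref{num}. \qed

\medskip

\noindent{\it Proof of Corollary \ref{cor}.}
The given invariants transform to a class of rank $0$ with first Chern class $m\sigma+kf$. By \eqref{num}, the stated bound on $\Delta$ is equivalent to $k\geq m\chi$. For an $f$-stable sheaf, the curve $\Gamma_h$ is integral and different from $\sigma$. Hence $\Gamma_h\cdot\sigma\geq 0$, and
$$\Gamma_h\sim m\sigma+k'f\quad\text{with}\quad k\geq k'\geq m\chi.$$
The bound is therefore necessary.

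Recall that
$$\pi_\star\OO_X(m\sigma)=\OO\oplus\OO(-2\chi)\oplus\dots\oplus\OO(-m\chi),\qquad R^1\pi_\star\OO_X(m\sigma)=0.$$
For $k'\geq m\chi$, the line bundle $\OO_X(m\sigma+k'f)$ is thus big and globally generated, with no $H^1$. In particular, for $k\geq m\chi$ the general curve in $|m\sigma+kf|$ is smooth and connected. If $L$ is a line bundle on it, then $\Psi(L)$ is a sheaf flat over $C$, and its restriction to each fiber is an iterated extension of sheaves $P_y$. So $\Psi(L)$ is torsion-free, and it is $f$-stable by Lemma \ref{spectral}. For the right degree $e$ of $L$, it has the required invariants.

By Proposition \ref{vertical}, we have $\ell=0$ on every component of the $f$-stable locus. A line bundle on a curve extends along deformations of the curve. Hence the only component is the one birational to $\Pic^e$ over $|m\sigma+kf|$, and Theorem \ref{main} applies. \qed

\subsection{Arbitrary polarizations}

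We use the following result of O'Grady \cite{OG}, see also \cite{GL}. Fix $H$, a rank $r\geq 2$, a determinant and a line bundle $N$. For $c_2\gg0$, the moduli space is nonempty and irreducible, and its general member $E$ is locally free with $H^0(\mathcal End_0(E)\otimes N)=0$. Twisting by $\Pic^0X$ gives the same statement for $\m_H(r,c_1,c_2)$.

\medskip

\noindent{\it Proof of Theorem \ref{large}.}
Take $N=K_X(F)$ for a smooth fiber $F$. Then $H^2(\mathcal End_0(E)(-F))=0$, so the deformations of $E$ with fixed determinant restrict to a complete family of bundles on $F$ with fixed determinant. By Atiyah's classification \cite{At}, a very general $E$ is therefore semistable on $F$, and $\Gamma\cap F$ is a very general member of a complete linear system of degree $m$.

The image of $\Pic X\to\Pic F$ is countable, because $\Pic^0X$ comes from $C$. So no nonzero proper subdivisor of $\Gamma\cap F$ is cut out by a divisor on $X$. Hence $\Gamma_h$ is integral, and $E$ is $f$-stable.

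The transform of a point is supported on a fiber. It follows from \eqref{num} that $\Gamma$ is numerically equivalent to $\Gamma_0+(rc_2/m)f$ for a fixed class $\Gamma_0$. This class is $\pi$-ample, since the fibers are irreducible. We know that $\ell\leq m\delta$, so $\Gamma_h-K_X-f$ is ample for $c_2\gg 0$.

Kodaira vanishing gives $H^1(\OO_X(\Gamma_h))=0$, whence $\ell=0$ and $\widehat E$ is a line bundle on $\Gamma=\Gamma_h$. It also shows that sections of $\OO_X(\Gamma)$ lift from every fiber. As $m\geq 2$, the system $|\Gamma|$ is base point free. The general spectral curve is therefore smooth, and Theorem \ref{main} applies. \qed

\section{Relative Jacobians of curves on a surface}

This section proves Theorem \ref{jac}. We may assume that $B$ is smooth and that $n=\dim B$ is positive. Then $\Gamma^2\geq 0$, while $K_Y\cdot\Gamma>0$ by (a). So the curves have genus $g\geq 2$.

The inequality $\kappa\leq n$ holds for any family of torsors under abelian varieties. The map $L\mapsto L^{2g-2}\otimes K_\Gamma^{-e}$ from $\Pic^e$ to $\Pic^0$ is finite and surjective. It is thus enough to show that $\kappa(J)\geq n$, where $J$ is a smooth projective compactification of $\Pic^0(\mathcal C/B)$. We choose $J$ with a morphism to a compactification $\overline B$ of $B$.

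\subsection{Two-forms}

Let $\omega\in H^0(K_Y)$. Consider the surjection from the $2g$-fold fiber product
$$u:\mathcal C^{2g}_B\to\Pic^0(\mathcal C/B),\qquad (x_i,y_i)_{i=1}^g\mapsto\OO\Big(\sum (x_i-y_i)\Big).$$
The class of $\sum(x_i-y_i)$ in $CH_0(Y)$ is constant on the fibers of $u$. A multisection of $u$ therefore defines a correspondence with rational coefficients from $J$ to $Y$ which induces this class. Let $\omega_J\in H^0(\Omega_J^2)$ be the pullback of $\omega$ under the correspondence. Correspondences which agree on points in $CH_0\otimes\mathbb Q$ act in the same way on holomorphic forms, see \cite{Mu} and \cite[Chapter 10]{Vo}. Hence
$$u^\star\omega_J=\sum x_i^\star\omega-\sum y_i^\star\omega.$$

This shows that $\omega_J$ vanishes on the fibers $J_b$. It also shows that contraction with $\omega_J$ is the map
\begin{equation}\label{contraction}
T_bB\subset H^0(\OO_\Gamma(\Gamma))\xrightarrow{\ \omega\ }H^0(K_\Gamma)=H^0(\Omega^1_{J_b}).
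\end{equation}
The map is injective unless $\omega$ vanishes along $\Gamma$. We denote its image by $S_\omega$.

Fix a general curve $\Gamma$. By (a), there is a basis $\omega_0,\omega_1,\ldots$ of $H^0(K_Y)$ such that all the ratios $\omega_j/\omega_0$ with $j>0$ are nonconstant on $\Gamma$. Pick $2g-1$ distinct points of $\Gamma$ where $\omega_0\neq 0$, and let $\gamma_i$ be the values of $\omega_1/\omega_0$ at these points. Let $W$ be the finite set consisting of the forms
$$\omega_j,\qquad \omega_0+\omega_j,\qquad \omega_1-\gamma_i\,\omega_0.$$
None of them vanishes along $\Gamma$. A differential lying in all the $S_\omega$ has at least $2g-1$ zeros, so
\begin{equation}\label{intersection}
\bigcap_{\omega\in W}S_\omega=0.
\end{equation}
We shrink $B$ so that, on every curve, the ratios are nonconstant, the maps \eqref{contraction} are injective for $\omega\in W$, and \eqref{intersection} holds.

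\subsection{The quotients of the Hodge bundle}

Choose a smooth projective variety $B'$ and a generically finite surjection $B'\to\overline B$ such that
\begin{itemize}
\item[(i)] the main component of $J\times_{\overline B}B'$ is flat over $B'$,
\item[(ii)] the family of curves extends to a family of stable curves over $B'$, with Hodge bundle $\HH$,
\item[(iii)] for $\omega\in W$, the subspaces $S_\omega$ extend to a subbundle of $\HH$.
\end{itemize}
This is achieved by flattening, then stable reduction, then blowing up. Set
$$\QQ_\omega=\HH/S_\omega,\qquad \Lambda=\sum_{\omega\in W}\det\QQ_\omega,$$
where we write line bundles additively.

Let $U\subset B'$ be a dense open set which is \'etale over $B$. Let $J'$ be a resolution of the main component in (i) which is an isomorphism over $U$, with projections
$$p:J'\to J,\qquad h:J'\to B'.$$
As in \cite[Lemma 7.3]{Vi}, flatness implies that a prime divisor of $J'$ whose image in $B'$ has codimension at least $2$ is $p$-exceptional.

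\begin{proposition}\label{lower}
For each $\omega\in W$, the class $p^\star K_J-h^\star\det\QQ_\omega$ is represented by a divisor whose negative part is $p$-exceptional.
\end{proposition}

\begin{proposition}\label{big}
The line bundle $\Lambda$ is big.
\end{proposition}

Theorem \ref{jac} follows from these two statements. Indeed, for some effective $p$-exceptional divisor $R$, the class $|W|\,p^\star K_J+R-h^\star\Lambda$ is effective. Therefore
$$\kappa(J)=\kappa\big(J',\,|W|\,p^\star K_J+R\big)\geq\kappa(B',\Lambda)=n.$$

\subsection{Extension across the boundary}\

\medskip

\noindent{\it Proof of Proposition \ref{lower}.}
Write $\tau=p^\star\omega_J$. Over $U$, define
$$\theta:h^\star\det\QQ_\omega\to p^\star K_J,\qquad \alpha_1\wedge\dots\wedge\alpha_{g-n}\mapsto\tau^n\wedge\widetilde\alpha_1\wedge\dots\wedge\widetilde\alpha_{g-n}.$$
Here the $\alpha_i$ are local sections of $\HH$, viewed as relative one-forms on $J'$, and the $\widetilde\alpha_i$ are local lifts to absolute one-forms. By \eqref{contraction}, the form $\tau^n$ is the product of a volume form on the base with a generator of $\det S_\omega$. So $\theta$ is well defined, and it is an isomorphism on $h^{-1}(U)$.

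Let $G$ be a prime divisor in the complement of $h^{-1}(U)$ which is not $p$-exceptional. We must show that $\theta$ has no pole along $G$. The image $D=h(G)$ is a divisor in $B'$. Fix a K\"ahler form $\vartheta$ on $J'$.

\smallskip

{\it Step 1. Near a general point of $G$, local sections of $\HH$ lift to holomorphic one-forms.}
There are analytic coordinates $(z,v,w)\in\mathbb C\times\mathbb C^{n-1}\times\mathbb C^g$ with
$$G=\{z=0\},\qquad h(z,v,w)=(z^k,v).$$
For $z\neq 0$, a local section $\alpha$ of $\HH$ is a relative form $\sum a_j(z,v,w)\,dw_j$ with holomorphic coefficients. Since the family of curves is stable, the periods of $\alpha$ are $O(\log|z|^{-1})$ on sectors. The integral
$$\sqrt{-1}\int_{J_b}\alpha\wedge\overline\alpha\wedge\vartheta^{g-1}$$
is a Hermitian form in the periods with locally constant coefficients, so it is $O(\log^2|z|)$. Up to a constant, it bounds the squared $L^2$ norms of the functions $a_j(z,v,\cdot)$ on a fixed polydisc. By the mean value inequality, $a_j=O(\log|z|^{-1})$. Hence the $a_j$ extend holomorphically across $G$, and $\widetilde\alpha=\sum a_j\,dw_j$ is the required lift.

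\smallskip

{\it Step 2. The form $\tau^n$ restricts to zero on $G$.}
For general $b\in D$, the fiber $h^{-1}(b)$ is an effective cycle of dimension $g$ homologous to a general fiber. The integral of $\tau\wedge\overline\tau\wedge\vartheta^{g-2}$ over it is therefore zero. Each component contributes a nonnegative amount, which is zero only if $\tau$ vanishes on the smooth locus of that component. Thus $\tau|_G$ vanishes on the general fibers of $G\to D$. At a general point, every term of $\tau|_G$ then involves a differential pulled back from $D$. Since $\dim D=n-1$, we get $\tau^n|_G=0$.

\smallskip

{\it Step 3. Conclusion.}
The map $G\to p(G)$ is generically finite, so $\omega_J^n$ restricts to zero on the divisor $p(G)$. If $x$ is a local equation of $p(G)$ at a general point, we can write
$$\omega_J^n=dx\wedge\beta+x\,\beta'$$
with $\beta,\beta'$ holomorphic. Let $\epsilon$ be the ramification index of $p$ along $G$. Then $\tau^n$ is divisible by $z^{\epsilon-1}$. By Step 1, the form $\tau^n\wedge\widetilde\alpha_1\wedge\dots\wedge\widetilde\alpha_{g-n}$ is a local section of $z^{\epsilon-1}K_{J'}=p^\star K_J$. So $\theta$ has no pole along $G$. \qed

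\subsection{Positivity}

We need two standard facts. The bundle $\HH$ is nef \cite{K}. Its determinant $\lambda$ is the pullback of an ample class under the period morphism from $B'$ to the Satake compactification of $\mathcal A_g$, see \cite[Chapter V]{FC}.

\medskip

\noindent{\it Proof of Proposition \ref{big}.}
We first show that $\Lambda-\lambda$ is pseudoeffective. By \eqref{intersection}, the map $\HH\to\bigoplus\QQ_\omega$ is generically injective. Taking the $g$-th exterior power, we find integers $k_\omega$ and a nonzero map
$$\lambda\to\bigotimes_{\omega\in W}{\textstyle\bigwedge^{k_\omega}}\QQ_\omega.$$
Dualizing and twisting by $\Lambda$ gives a nonzero map
$$V:=\bigotimes_{\omega\in W}{\textstyle\bigwedge^{g-n-k_\omega}}\QQ_\omega\to\Lambda-\lambda.$$
The $\QQ_\omega$ are quotients of $\HH$, so $V$ is nef. For any ample $\mathbb Q$-divisor $A$, the bundle $\mathrm{Sym}^lV\otimes\OO(lA)$ is globally generated when $l$ is large and divisible. Hence $l(\Lambda-\lambda+A)$ is effective, as required.

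We next show that $\Lambda$ is big on a component $Z$ of a general fiber of the period morphism. By the Torelli theorem, the family of curves becomes a product $\Gamma\times\widetilde Z$ over a finite \'etale cover $\widetilde Z\to Z$. There $\HH$ is trivial, and $\Lambda$ is the pullback of an ample line bundle under
$$(S_\omega)_{\omega\in W}:\widetilde Z\to\prod_{\omega\in W}\mathrm{Gr}\big(n,H^0(K_\Gamma)\big).$$
It suffices to prove that this map is generically finite.

Otherwise, all the $S_\omega$ are constant along a curve through a general point. As $U\to B$ is \'etale, an open part of this curve parametrizes a nonconstant family of embeddings $\nu_t:\Gamma\to Y$. Fix $j>0$, and consider the rational functions
$$\rho_t=(\omega_j/\omega_0)\circ\nu_t$$
on $\Gamma$. By \eqref{contraction},
$$S_{\omega_j}=\rho_t\,S_{\omega_0},\qquad S_{\omega_0+\omega_j}=(1+\rho_t)\,S_{\omega_0}.$$
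Multiplication by $\rho_t/\rho_0$ therefore preserves the nonzero finite dimensional space $S_{\omega_0}$. It has an eigenvector, so $\rho_t/\rho_0$ is constant on $\Gamma$. The same holds for $(1+\rho_t)/(1+\rho_0)$. Since $\rho_0$ is nonconstant, this forces $\rho_t=\rho_0$. The argument applies to every $j$, so $\varphi\circ\nu_t$ is independent of $t$. This contradicts (b).

Thus $\Lambda$ is big relative to the period morphism, and $\Lambda+c\lambda$ is big for $c\gg0$. Finally,
$$(c+1)\Lambda=(\Lambda+c\lambda)+c\,(\Lambda-\lambda)$$
is the sum of a big class and a pseudoeffective class. This proves the proposition, and Theorem \ref{jac} with it. \qed

\end{document}
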